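\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\problembox}[4]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Question:} #4
\end{minipage}}\medskip}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\HCol}{\textsc{$H$-Coloring}}
\newcommand{\LHCol}{\textsc{List $H$-Coloring}}
\newcommand{\pos}[1]{\langle #1\rangle}

\title{XNLP-completeness Dichotomies for Coloring Problems on Graphs with a Linear Structure}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland, Jacob, Jaffke and Lima [IPEC 2022] proved that \textsc{$q$-Coloring} parameterized by linear mim-width is XNLP-complete for $q\ge5$, and asked whether three colors suffice. We show that they do, as a special case of two dichotomies. With linear mim-width as parameter, \HCol{} is XNLP-complete for every loopless non-bipartite graph $H$, and \LHCol{} is XNLP-complete for every graph $H$ that is not bi-arc. For all other $H$, these problems are known to be in P.

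The hardness already holds for the more restrictive parameter proper thinness. For this parameter we also prove XNLP-completeness of \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal}. Both dichotomies hold for logarithmic pathwidth and logarithmic linear clique-width as well.
\end{abstract}

\section{Introduction}
Many graph problems can be solved in time $n^{f(k)}$ by dynamic programming along a linear decomposition of width $k$. A nondeterministic version of such an algorithm keeps one table entry at a time, which places the problem in the class XNLP~\cite{EST15,BGNS21}. Completeness for this class is a strong form of intractability. It implies $W[t]$-hardness for every $t$, and under a conjecture of Pilipczuk and Wrochna~\cite{PW18} it excludes algorithms that use $n^{f(k)}$ time and only $f(k)n^{O(1)}$ space.

Bodlaender, Groenland, Jacob, Jaffke and Lima~\cite{BGJJL22} established XNLP-completeness for a list of problems and linear width measures. The most general measure in their main theorem is linear mim-width. For it, they treat \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, and \textsc{$q$-Coloring} with $q\ge5$, and they ask whether five colors can be lowered to three. In this paper we answer that question and determine exactly which coloring problems are hard for this parameter.

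\subparagraph*{Graph homomorphisms.}
For a fixed graph $H$, the problem \HCol{} asks for a homomorphism from the input graph to $H$. The case $H=K_q$ is \textsc{$q$-Coloring}. Hell and Ne\v{s}et\v{r}il~\cite{HN90} showed that the problem is in P if $H$ is bipartite or has a loop, and NP-complete otherwise. Feder, Hell and Huang~\cite{FHH03} showed that the list version is in P for bi-arc graphs $H$, and NP-complete otherwise.

These NP-hardness proofs say little about mim-width. They replace every edge by a gadget, and merely subdividing the edges of complete bipartite graphs makes the mim-width unbounded. A cut of small mim-width can carry $\log n$ bits only if it contains a dense structure, such as a half graph, and this structure has to consist of actual edges of the instance. So we need an encoding of Boolean variables in which an implication is enforced by direct edges, without intermediate vertices. Our main technical result is that every hard target $H$ has such an encoding.

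\subparagraph*{Thinness and proper thinness.}
Thinness~\cite{MORC07} and proper thinness~\cite{BdE19} measure how far a graph is from being an interval graph and a proper interval graph, respectively. They satisfy
\[
\text{linear mim-width}\ \le\ \text{thinness}\ \le\ \text{proper thinness},
\]
and proper thinness is unbounded already on interval graphs, whose thinness is one~\cite{BdE19}. Hardness for proper thinness is therefore a stronger statement than hardness for linear mim-width.

\subparagraph*{Our results.}
The following theorem collects what we prove. As in~\cite{BGJJL22}, a witness for the width is part of the input.

\begin{theorem}\label{thm:main}
For each of the parameters proper thinness, thinness and linear mim-width, the following problems are XNLP-complete.
\begin{enumerate}[(i)]
\item \HCol{}, for every fixed loopless non-bipartite graph $H$. In particular, \textsc{$q$-Coloring} for every fixed $q\ge3$.
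\item \LHCol{}, for every fixed graph $H$ (loops allowed) that is not bi-arc.
\item \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal}.
\end{enumerate}
The problems in (i) and (ii) are also XNLP-complete parameterized by logarithmic pathwidth or by logarithmic linear clique-width.
\end{theorem}

Every target excluded from (i) or (ii) gives a problem in P, so both classifications are complete. \cref{thm:main} strengthens each of the four results in item~(iv) of the main theorem of~\cite{BGJJL22}, and extends the coloring result in its item~(iii) from complete graphs to all hard targets.

\subparagraph*{Related work.}
XP algorithms for locally checkable problems parameterized by mim-width are due to Bui-Xuan, Telle and Vatshelle~\cite{BTV13} and Belmonte and Vatshelle~\cite{BV13}. Before~\cite{BGJJL22}, $W[1]$-hardness was known for \textsc{Independent Set} and \textsc{Dominating Set}~\cite{FGR20} and for \textsc{Feedback Vertex Set}~\cite{JKT20}. XP algorithms for thinness and proper thinness appear in~\cite{MORC07,BdE19}. We know of no earlier XNLP-hardness result for these two parameters.

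The closest recent work is by Rz\k{a}\.zewski~\cite{Rz26}, who proves that \textsc{$3$-Coloring} on $P_t$-free graphs is $W[1]$-hard with parameter $t$. His analysis also bounds induced matchings between gadgets, so $W[1]$-hardness of \textsc{$3$-Coloring} for linear mim-width may be implicit there. Our contribution is XNLP-hardness, the passage to proper thinness, and the classification of all targets. For bounded treewidth, the fine-grained complexity of homomorphism problems is studied in~\cite{OR21,OPR20}.

Algebraic and topological proofs of the Hell--Ne\v{s}et\v{r}il theorem are given in~\cite{Bul05,BK12,MO24}. We build on the absorption method of Barto and Kozik~\cite{BK12}, and indicate the borrowed steps where they occur.

\section{Overview of the results}
We now state the individual results and say where they are proved.

\subparagraph*{Parameterized by proper thinness and linear mim-width.}
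The central problem is the following. \HCol{} is the special case in which all lists equal $V(H)$.

\problembox{\LHCol}{A graph $G$, lists $L(v)\subseteq V(H)$ for $v\in V(G)$, and a linear order of $V(G)$ of mim-width at most $k$.}{$k$.}{Is there a homomorphism $c\colon G\to H$ with $c(v)\in L(v)$ for all $v$?}

For (proper) thinness, the input instead contains an order and a (strongly) consistent partition into at most $k$ classes. These notions are defined in \cref{sec:prelim}.

\begin{theorem}\label{thm:col}
\HCol{} for loopless non-bipartite $H$, and \LHCol{} for $H$ not bi-arc, are XNLP-complete parameterized by proper thinness, by thinness, or by linear mim-width.
\end{theorem}

\begin{theorem}\label{thm:subset}
\textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set} and \textsc{Odd Cycle Transversal} are XNLP-complete parameterized by proper thinness, by thinness, or by linear mim-width.
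\end{theorem}

Both theorems are proved in \cref{sec:thin}, by reductions from one satisfiability problem. Its variables are arranged in rows, and consecutive rows interact only through implications that follow a monotone pattern. \cref{thm:col} also needs the gadgets of \cref{sec:gadgets}. There, a variable is a copy of $H^2$, and its truth value is read off a coloring by a map that we call a monotone selector.

\subparagraph*{Parameterized by logarithmic linear clique-width.}
Here the input contains a path decomposition of width $\ell$, or a linear $\ell$-expression, and the parameter is $\lceil \ell/\log|V(G)|\rceil$. The next result is a short by-product of the gadgets, and is proved in \cref{sec:log}.

\begin{theorem}\label{thm:log}
\HCol{} for loopless non-bipartite $H$, and \LHCol{} for $H$ not bi-arc, are XNLP-complete parameterized by logarithmic pathwidth or by logarithmic linear clique-width.
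\end{theorem}

\section{Preliminaries}\label{sec:prelim}
Let $[n]=\{1,\dots,n\}$ and $[0,n]=\{0,\dots,n\}$. Input graphs are simple, while target graphs may have loops. We write $a\sim b$ if $a$ and $b$ are adjacent.

\subsection{The class XNLP and reductions}
A parameterized problem is in XNLP if a nondeterministic algorithm decides it in time $f(k)n^{O(1)}$ and space $f(k)\log n$, for a computable function $f$. Hardness refers to \emph{pl-reductions}. These are parameterized reductions computable in space $O(g(k)+\log n)$ for a computable $g$, and XNLP is closed under them~\cite{EST15,BGNS21}. All our reductions have polynomial output size and need only a constant number of counters and pointers. We do not repeat this for each of them.

\subsection{Linear mim-width, thinness, and proper thinness}
The \emph{mim-width} of a linear order of $V(G)$ is the largest size of an induced matching in the bipartite graph formed by the edges between a prefix of the order and the remaining vertices.

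A partition of $V(G)$ into classes is \emph{consistent} with a linear order if the first condition below holds for all $u<v<w$ with $u\sim w$. It is \emph{strongly consistent} if both conditions hold.
\begin{itemize}
\item If $u$ and $v$ are in the same class, then $v\sim w$.
\item If $v$ and $w$ are in the same class, then $u\sim v$.
\end{itemize}
The (\emph{proper}) \emph{thinness} of $G$ is the least number of classes in a partition that is (strongly) consistent with some order.

An order with a consistent partition into $k$ classes has mim-width at most $k$. Indeed, if $u<v$ lie in the prefix and in the same class, then every neighbor of $u$ outside the prefix is a neighbor of $v$. So $u$ and $v$ cannot both be covered by an induced matching of the cut. It therefore suffices to prove membership for linear mim-width and hardness for proper thinness.

Path decompositions and linear clique-width expressions are defined as usual; see~\cite{BGJJL22}.

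\subsection{Homomorphisms and polymorphisms}
A \emph{homomorphism} is an edge-preserving map between vertex sets. A graph is a \emph{core} if all its endomorphisms are automorphisms. Replacing $H$ by its core does not change \HCol{}, and it preserves being loopless and non-bipartite.

The graph $H^n$ has vertex set $V(H)^n$, and two tuples are adjacent if they are adjacent in every coordinate. A \emph{polymorphism} of arity $n$ is a homomorphism $f\colon H^n\to H$. It is \emph{idempotent} if $f(a,\dots,a)=a$ for all $a$, and \emph{conservative} if always $f(a_1,\dots,a_n)\in\{a_1,\dots,a_n\}$. For $\pi\colon[n]\to[n']$ we define $f^\pi(a_1,\dots,a_{n'})=f(a_{\pi(1)},\dots,a_{\pi(n)})$.

The bipartite graph $H\times K_2$ has vertex set $V(H)\times\{0,1\}$, with $(a,\varepsilon)\sim(a',\varepsilon')$ if $a\sim a'$ and $\varepsilon\ne\varepsilon'$. The graph $H$ is \emph{bi-arc} if and only if $H\times K_2$ is the complement of a circular-arc graph~\cite{FHH03}. If $H$ is not bi-arc, then neither is $H\times K_2$, because $(H\times K_2)\times K_2$ consists of two disjoint copies of $H\times K_2$.

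\begin{theorem}[Egri, Krokhin, Larose and Tesson~\cite{EKLT12}]\label{thm:eklt}
If a graph is not bi-arc, then it has distinct vertices $u,v$ such that the restriction of every conservative polymorphism to $\{u,v\}$ is a projection.
\end{theorem}

In~\cite{EKLT12} the conclusion is phrased as follows: the variety generated by the algebra of conservative polymorphisms admits type~1. For a finite idempotent algebra, this means that some subalgebra has a quotient with at least two elements on which all operations are projections~\cite{BJ01}. Any $u,v$ from different classes of this quotient are as stated. We use \cref{thm:eklt} only for the list version.

\subsection{Known completeness results}
Our hardness proofs for proper thinness start from the following problem.

\problembox{\textsc{Minimum Maximum Outdegree}}{A graph $G$ with positive integer edge weights $w$ in unary, a path decomposition of $G$ of width $\ell$, and an integer $r\ge0$.}{$\ell$.}{Can $G$ be oriented so that the edges leaving each vertex have total weight at most $r$?}

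\begin{theorem}[Bodlaender, Cornelissen and van der Wegen~\cite{BCW22}]\label{thm:mmo}
\textsc{Minimum Maximum Outdegree} is XNLP-complete.
\end{theorem}

\begin{theorem}[Bodlaender et al.~\cite{BGJJL22}]\label{thm:known}
\textsc{Independent Set}, \textsc{Dominating Set} and \textsc{Feedback Vertex Set} parameterized by linear mim-width are in XNLP. \textsc{$3$-Coloring} parameterized by logarithmic pathwidth is XNLP-hard.
\end{theorem}

\section{Gadgets for homomorphism problems}\label{sec:gadgets}
Throughout this section we are in one of two settings.
\begin{description}
\item[Plain setting.] $H$ is a loopless non-bipartite core, $\calP$ is the set of its idempotent polymorphisms, and the problem is \HCol{}.
\item[List setting.] $H$ is not bi-arc, $\calP$ is the set of its conservative polymorphisms, and the problem is \LHCol{}.
\end{description}
In both settings, $\calP$ contains the projections and is closed under composition. For binary $f,g\in\calP$, we write $f\rightsquigarrow g$ if
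\[
f(a,b)\sim g(a',b')\qquad\text{whenever } a\sim a',\ b\sim b'\text{ and } a\sim b'.
\]

\begin{definition}[Monotone selector]
A \emph{monotone selector} assigns to each $f\in\calP$ of arity $n$ a coordinate $\xi(f)\in[n]$, such that the following holds.
\begin{description}
\item[(M1)] $\xi(f^\pi)=\pi(\xi(f))$ for all $f$ and $\pi$.
\item[(M2)] If $f\rightsquigarrow g$, then $\xi(f)\le\xi(g)$.
\end{description}
\end{definition}

A map with (M1) is a minion homomorphism to the projections, which is the standard algebraic reason for NP-hardness~\cite{BBKO21}. Condition (M2) is the new requirement. It lets direct edges enforce an implication.

\subsection{Non-bipartite targets}

\begin{lemma}\label{lem:plain}
In the plain setting, there is a monotone selector.
\end{lemma}
\begin{proof}
Call a set or relation \emph{invariant} if it is closed under applying members of $\calP$ coordinatewise. Let $A\subseteq V(H)$ be an inclusion-minimal invariant set such that $H[A]$ is not bipartite. From now on, walks and neighborhoods are taken in $H[A]$. For $X\subseteq A$, let $N(X)$ be the set of vertices of $A$ that have a neighbor in $X$. This set may intersect $X$.

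Singletons are invariant, and $N(X)$ is invariant whenever $X$ is. If $a$ lies on an odd cycle of $H[A]$, then $N^k(\{a\})$ is the component of $a$ for large $k$. By minimality, $H[A]$ is connected. Since it is not bipartite, any two vertices of $A$ are joined by walks of every sufficiently large length.

For $f\in\calP$ of arity $n$, a coordinate $i\in[n]$ and $X\subseteq A$, let
\[
f_i(X)=\{f(\mathbf a)\mid \mathbf a\in A^n,\ a_i\in X\}.
\]
The map $f_i$ is monotone, and $X\subseteq f_i(X)\subseteq A$. A set $B\subseteq A$ is \emph{projective} if every $f\in\calP$ has a coordinate $i$ with $f_i(B)=B$. Projective sets are invariant. An invariant set $B\subseteq A$ is \emph{absorbing} if some $t\in\calP$ maps into $B$ every tuple over $A$ that has at most one entry outside $B$.

Both properties pass from $B$ to $N(B)$. Indeed, a tuple $\mathbf a$ over $A$ is adjacent to a tuple $\mathbf a'$ over $A$ with $a'_j\in B$ whenever $a_j\in N(B)$, and $f(\mathbf a')\in B$ implies $f(\mathbf a)\in N(B)$. Moreover, if $B$ is nonempty, then $N^k(B)=A$ for large $k$. So if some nonempty proper subset of $A$ is projective (or absorbing), then there is such a subset $B$ with $N(B)=A$. In that case every vertex of $B$ has a neighbor in $B$, and $H[B]$ is bipartite by the minimality of $A$.

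The next two claims adapt arguments of Barto and Kozik~\cite{BK12}. For their formulation with projective sets, see~\cite{BBBKZ21} and~\cite[Section~13.3]{Bod26}. We include full proofs.

\begin{claim}\label{clm:abs}
No nonempty proper subset of $A$ is absorbing.
\end{claim}
\begin{claimproof}
Suppose otherwise. Take such a set $B$ with $N(B)=A$, a witness $t$ of arity $n$, and an edge $bb'$ of $H[B]$. Let $\mathbf c_j$ be the tuple whose first $j$ entries are $b'$ and whose other entries are $b$. There is a walk of even length from $\mathbf c_{j-1}$ to $\mathbf c_j$ in $H[A]^n$: coordinate $j$ follows an even walk from $b$ to $b'$, while all other coordinates move back and forth along $bb'$. The image of this walk under $t$ lies in $B$. Concatenating these images gives an even walk in $H[B]$ from $t(\mathbf c_0)=b$ to $t(\mathbf c_n)=b'$. As $b\sim b'$, this contradicts that $H[B]$ is bipartite.
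\end{claimproof}

\begin{claim}\label{clm:proj}
Some nonempty proper subset of $A$ is projective.
\end{claim}
\begin{claimproof}
Suppose otherwise. For $f,g\in\calP$ of arities $n$ and $m$, define $f*g\in\calP$ by
\[
(f*g)(x_{11},\dots,x_{nm})=f\big(g(x_{11},\dots,x_{1m}),\dots,g(x_{n1},\dots,x_{nm})\big).
\]
Since $g$ maps $A^m$ onto $A$, we have $(f*g)_{(i,j)}(X)=f_i(g_j(X))$. For every nonempty $X\subsetneq A$, choose $f^X\in\calP$ with $f^X_i(X)\supsetneq X$ for all $i$. Let $s$ be the $*$-product of all $f^X$. Then $s_i(X)\supsetneq X$ for every coordinate $i$ of $s$ and every nonempty $X\subsetneq A$. Hence the $*$-product $t$ of $|A|$ copies of $s$ satisfies
\begin{equation}\label{eq:trans}
t_i(\{a\})=A\qquad\text{for all coordinates $i$ and all $a\in A$.}
\end{equation}

The \emph{center} of a relation $S\subseteq A\times A$ is the set $\{c\mid \{c\}\times A\subseteq S\}$. We construct a symmetric invariant relation $S\ne A\times A$ with a nonempty center. Let $W_k$ be the set of pairs joined by a walk of length exactly $k$. This relation is symmetric and invariant. As $H$ has no loops, there is a largest $k\ge1$ with $W_k\ne A\times A$. If $W_k$ has a nonempty center, take $S=W_k$. Otherwise, let $\{a_1,\dots,a_m\}\subseteq A$ be a smallest set without a common $W_k$-neighbor. Since $W_{2k}=A\times A$, we have $m\ge3$. Let
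\[
S=\{(x,y)\in A\times A\mid a_1,\dots,a_{m-2},x,y\text{ have a common $W_k$-neighbor}\}.
\]
This relation is symmetric, and it is invariant by idempotence. It does not contain $(a_{m-1},a_m)$, and its center contains $a_1$ by the minimality of $m$.

The center $C$ of $S$ is a nonempty proper subset of $A$, and it is invariant by idempotence. Fix $c\in C$. Let $\mathbf a$ be a tuple over $A$ with $a_j\in C$ for all $j\ne i$, and let $y\in A$. By~\eqref{eq:trans}, there is a tuple $\mathbf y$ over $A$ with $y_i=c$ and $t(\mathbf y)=y$. Each pair $(a_j,y_j)$ has an entry in $C$, so it lies in $S$. Thus $(t(\mathbf a),y)\in S$. As $y$ was arbitrary, $t(\mathbf a)\in C$. So $C$ is absorbing, contradicting \cref{clm:abs}.
\end{claimproof}

Fix a projective set $B\subsetneq A$ with $N(B)=A$. If some $f\in\calP$ had two coordinates $i$ with $f_i(B)=B$, then $f$ would witness that $B$ is absorbing. So each $f$ has exactly one such coordinate, and we call it $\xi(f)$. If $f_i(B)=B$, then $(f^\pi)_{\pi(i)}(B)=B$. This gives (M1).

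Suppose that (M2) fails, so $f\rightsquigarrow g$ with $\xi(f)=2$ and $\xi(g)=1$. Then $f(A\times B)\subseteq B$ and $g(B\times A)\subseteq B$. Let $u\sim p\sim q\sim v$ be any walk in $H[A]$ with $u,v\in B$, and choose neighbors $u^*,v^*\in B$ of $u$ and $v$. Applying $f\rightsquigarrow g$ with $(a,b,a',b')=(p,v,u,q)$ gives $f(p,v)\sim g(u,q)$. Therefore
\[
u=g(u,u)\ \sim\ g(u^*,p)\ \sim\ g(u,q)\ \sim\ f(p,v)\ \sim\ f(q,v^*)\ \sim\ f(v,v)=v
\]
is a walk of length five, and all its vertices lie in $B$.

Now take an odd cycle $a_1,\dots,a_r$ of $H[A]$, and a neighbor $b_i\in B$ of each $a_i$. With indices modulo $r$, each $b_i\sim a_i\sim a_{i+1}\sim b_{i+1}$ is a walk as above. So $b_i$ and $b_{i+1}$ are joined by a walk of length five in $H[B]$. These walks form a closed walk of odd length $5r$ in the bipartite graph $H[B]$, a contradiction.
\end{proof}

\subsection{Targets that are not bi-arc}
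The next proof uses the digraph of vertex pairs, a standard tool for list homomorphisms~\cite{HR11}.

\begin{lemma}\label{lem:list}
In the list setting, there is a monotone selector.
\end{lemma}
\begin{proof}
Let $F=H\times K_2$. As $F$ is not bi-arc, \cref{thm:eklt} gives distinct vertices $u,v$ of $F$ on which every conservative polymorphism of $F$ is a projection.

The vertices $u$ and $v$ lie on the same side of $F$. To see this, let $m(x,y,z)=y$ if $y,z$ lie on one side and $x$ on the other, and let $m(x,y,z)=x$ otherwise. On adjacent triples, $m$ picks the same coordinate, so it is a conservative polymorphism. On two vertices from different sides it is the majority operation, which is not a projection.

Let $D$ be the digraph whose nodes are the ordered pairs of distinct vertices from the same side of $F$, with an arc
\[
(x,y)\to(x',y')\qquad\text{if } x\sim x',\ y\sim y'\text{ and } x\not\sim y'.
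\]
The arc is \emph{strict} if $y\sim x'$. If it is not strict, then the reverse arc is present too, and we write $(x,y)\leftrightarrow(x',y')$. Let $K$ be the strong component of $D$ that contains $(u,v)$.

\begin{claim}\label{clm:inv}
$(v,u)\in K$.
\end{claim}
\begin{claimproof}
Let $R$ be the set of pairs reachable from $(u,v)$, and suppose that $(v,u)\notin R$. Put $f(x,y)=y$ if $(y,x)\in R$, and $f(x,y)=x$ otherwise. We check that $f$ is a polymorphism. Let $x\sim x'$ and $y\sim y'$. Up to symmetry, the only nontrivial case is $(y,x)\in R$ and $(y',x')\notin R$. Then there is no arc $(y,x)\to(y',x')$, so $y\sim x'$, that is, $f(x,y)\sim f(x',y')$. But $f$ is conservative and $f(u,v)=f(v,u)=u$, contradicting the choice of $u,v$. Symmetrically, $(u,v)$ is reachable from $(v,u)$.
\end{claimproof}

\begin{claim}\label{clm:strict}
Some arc with both ends in $K$ is strict.
\end{claim}
\begin{claimproof}
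Suppose otherwise, so that $K$ is connected under $\leftrightarrow$. Let $(x,y)\leftrightarrow(x',y')\leftrightarrow(x'',y'')$ be pairs in $K$, and let $w$ be a common neighbor of $x$ and $y$.
\begin{itemize}
\item If $w\not\sim x''$, then $(x',y')\leftrightarrow(x'',y)\leftrightarrow(x',w)$. So $(x',w)\to(x,y)$ is a strict arc in $K$.
\item If $w\not\sim y''$, then $(x',y')\leftrightarrow(x,y'')\leftrightarrow(w,y')$. So $(x,y)\to(w,y')$ is a strict arc in $K$.
\end{itemize}
Hence $w$ is a common neighbor of $x''$ and $y''$. Every arc changes the side, so any two pairs of $K$ on the same side are joined by an even $\leftrightarrow$-walk. It follows that they have the same set of common neighbors.

By \cref{clm:inv}, there is a walk $(u,v)=(x_0,y_0)\leftrightarrow\dots\leftrightarrow(x_\ell,y_\ell)=(v,u)$, and $\ell\ge2$ is even. Let $z_i=y_{i\bmod2}$. We show by induction that $(x_i,z_i)\in K$, which is clear for $i=0$. Assume it for some $i<\ell$, and let $\varepsilon=i\bmod2$. The pairs $(x_i,z_i)$, $(x_i,y_i)$ and $(x_\varepsilon,y_\varepsilon)$ have the same set $W$ of common neighbors. We have $x_{i+1}\notin W$ because $x_{i+1}\not\sim y_i$, and $z_{i+1}\notin W$ because $z_{i+1}=y_{1-\varepsilon}\not\sim x_\varepsilon$. Since $x_{i+1}\sim x_i$ and $z_{i+1}\sim z_i$, we obtain $x_{i+1}\not\sim z_i$ and $z_{i+1}\not\sim x_i$. Thus $(x_i,z_i)\leftrightarrow(x_{i+1},z_{i+1})$, which completes the induction. For $i=\ell$ we get $(v,v)\in K$, which is impossible.
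\end{claimproof}

Let $f$ be a conservative polymorphism of $F$. For a set $I$ of coordinates, let $f^I(x,y)$ be the value of $f$ on the tuple with $x$ in the coordinates of $I$ and $y$ elsewhere. If $(x,y)\to(x',y')$ and $f^I(x,y)=x$, then $f^I(x',y')$ is a neighbor of $x$ in $\{x',y'\}$, so it equals $x'$. Hence the family $\{I\mid f^I(x,y)=x\}$ is the same for all $(x,y)\in K$. As $(u,v)\in K$, the operation $f$ acts as one and the same projection on all pairs in $K$.

Take a strict arc $(x,y)\to(x',y')$ in $K$. Let $a,b,a',b'\in V(H)$ be the first components of $y,x,y',x'$, in this order. Then $a\ne b$, $a'\ne b'$, and
\[
a\sim a',\qquad b\sim b',\qquad a\sim b',\qquad b\not\sim a'.
\]
Every $f\in\calP$ yields a conservative polymorphism of $F$: apply $f$ to the first components on tuples that lie within one side, and take the first entry on all other tuples. Therefore $f$ acts as the same projection on $\{a,b\}$ and on $\{a',b'\}$. Let $\xi(f)$ be the coordinate of this projection. Then (M1) is immediate. If $f\rightsquigarrow g$ with $\xi(f)=2$ and $\xi(g)=1$, then $b=f(a,b)\sim g(a',b')=a'$, which is false. So (M2) holds.
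\end{proof}

\subsection{From formulas to colorings}\label{sec:construction}
We identify \emph{false} with $1$ and \emph{true} with $2$. Let $\varphi$ be a CNF formula with one to three literals per clause, and let $\calA$ be a set of ordered pairs of distinct variables. We build an instance $G(\varphi,\calA)$. Its variable and clause gadgets follow the usual long-code reduction~\cite{BBKO21}, except that we connect gadgets by edges and do not identify vertices.

\proofsubparagraph{Variable gadgets} For each variable $x$, take a copy $H_x$ of $H^2$.

\proofsubparagraph{Clause gadgets} For each clause $C$, let $\sigma^C_1,\dots,\sigma^C_{n_C}$ be the assignments to the variables of $C$ that satisfy $C$, so $1\le n_C\le8$. Take a copy $H_C$ of $H^{n_C}$. For each variable $x$ of $C$, define $\pi=\pi_{C,x}\colon[n_C]\to[2]$ by $\pi(j)=\sigma^C_j(x)$. Whenever $a_1\sim a_1'$ and $a_2\sim a_2'$, join $(a_{\pi(1)},\dots,a_{\pi(n_C)})\in H_C$ to $(a_1',a_2')\in H_x$.

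\proofsubparagraph{Implication edges} For each $(x,y)\in\calA$, join $(a,b)\in H_x$ to $(a',b')\in H_y$ whenever $a\sim a'$, $b\sim b'$ and $a\sim b'$.

\proofsubparagraph{Anchor and lists} In the plain setting, add a copy $Z=\{z_c\mid c\in V(H)\}$ of $H$. Whenever $a\sim c$, join $z_c$ to the vertex $(a,\dots,a)$ of every gadget. In the list setting, let $Z=\emptyset$ and give each vertex $(a_1,\dots,a_n)$ the list $\{a_1,\dots,a_n\}$. We omit the loops of the gadgets. This is harmless, since the list of a tuple with a loop contains only vertices with loops.

\begin{lemma}\label{lem:gadget}
In both settings, $G(\varphi,\calA)$ is a yes-instance if and only if $\varphi$ has a satisfying assignment $\sigma$ with $\sigma(x)\le\sigma(y)$ for all $(x,y)\in\calA$.
\end{lemma}
\begin{proof}
Given $\sigma$, color $H_x$ by the projection to coordinate $\sigma(x)$. Color $H_C$ by the projection to the coordinate $j$ for which $\sigma^C_j$ agrees with $\sigma$, and give $z_c$ the color $c$. The lists, the edges inside gadgets and the edges at $Z$ are respected. An edge between $H_C$ and $H_x$ gets the colors $a_{\sigma(x)}$ and $a'_{\sigma(x)}$, which are adjacent. An implication edge gets one of the color pairs $(a,a')$, $(b,b')$ and $(a,b')$, and each of these is an edge of $H$.

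Conversely, take a solution, and let $f_x$ and $f_C$ be its restrictions to the gadgets. These are polymorphisms, and in the list setting they are conservative. In the plain setting, the solution is an automorphism on $Z$ because $H$ is a core. After composing with its inverse, we may assume that $z_c$ has color $c$. The color $a^*$ of a vertex $(a,\dots,a)$ is then adjacent to all neighbors of $a$. If $a^*\ne a$, then sending $a$ to $a^*$ and fixing all other vertices is a non-surjective endomorphism of $H$. So $a^*=a$. Thus, in both settings, all $f_x$ and $f_C$ belong to $\calP$.

Let $\xi$ be a monotone selector from \cref{lem:plain} or \cref{lem:list}, and put $\sigma(x)=\xi(f_x)$. For $(x,y)\in\calA$ we have $f_x\rightsquigarrow f_y$, so $\sigma(x)\le\sigma(y)$ by (M2). Let $C$ be a clause, let $j=\xi(f_C)$, and let $x$ be a variable of $C$ with $\pi=\pi_{C,x}$. The edges between $H_C$ and $H_x$ give both $f_C^\pi\rightsquigarrow f_x$ and $f_x\rightsquigarrow f_C^\pi$. By (M2) and (M1),
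\[
\sigma(x)=\xi(f_C^\pi)=\pi(j)=\sigma^C_j(x).
\]
So $\sigma$ agrees with $\sigma^C_j$ on all variables of $C$, and satisfies $C$.
\end{proof}

\section{Problems parameterized by proper thinness and linear mim-width}\label{sec:thin}
In this section we prove \cref{thm:col,thm:subset}, starting with membership.

\subsection{Membership}
The following argument uses the small representatives of neighborhoods from~\cite{BV13,BTV13}, in the way they are used in~\cite{BGJJL22}.

\begin{lemma}\label{lem:member}
\LHCol{} for every fixed $H$, and \textsc{Odd Cycle Transversal}, are in XNLP when parameterized by linear mim-width.
\end{lemma}
\begin{proof}
We guess the colors of the vertices along the given order, whose mim-width is at most $k$. For each color $c$ we store a set $R_c$ of at most $k$ processed vertices of color $c$. We maintain that $R_c$ has the same unprocessed neighbors as the set of all processed vertices of color $c$.

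For the next vertex $v$, guess $c\in L(v)$. Reject if $v$ has a neighbor in some $R_d$ with $c\not\sim d$. Otherwise, mark $v$ as processed and add it to $R_c$. If now $|R_c|=k+1$, delete a vertex of $R_c$ all of whose unprocessed neighbors have another neighbor in $R_c$. Such a vertex exists, as otherwise the current cut has an induced matching of size $k+1$. The algorithm takes polynomial time and $O((k+1)\log n)$ space.

For \textsc{Odd Cycle Transversal}, let $H$ be an edge together with a third vertex that is adjacent to all three vertices, and count the vertices that receive this third color.
\end{proof}

\subsection{Ladder formulas and staircase layouts}
All hardness proofs in this section start from formulas of the following shape.

\begin{definition}[Ladder formula]
A \emph{ladder formula} of width $\tau$ has variables $x(p,i,\alpha)$ for $p\in[m]$, $i\in[0,n]$ and $\alpha\in[\tau]$. The variable $x(p,i,\alpha)$ lies in the \emph{cell} $(p,i)$. There are two kinds of constraints.
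\begin{itemize}
\item A \emph{local clause} has one to three literals. It is assigned to a cell $(p,i)$, and its variables lie in the cells $(p,i)$ and $(p,i+1)$. At most $\tau$ clauses are assigned to each cell.
\item A \emph{link} is a tuple $(p,\alpha,\beta,h)$ with $p<m$ and $h\colon[0,n]\to[0,n]$ nondecreasing. It demands $x(p,i,\alpha)\Rightarrow x(p+1,h(i),\beta)$ for all $i$. There are at most $\tau$ links for each $p$.
\end{itemize}
For every link $(p,\alpha,\beta,h)$, the local clauses must include the \emph{chain clauses} $x(p+1,j+1,\beta)\Rightarrow x(p+1,j,\beta)$ for $0\le j<n$.
\end{definition}

When the chain clauses hold, a link is equivalent to each of the following two conditions:
\begin{align}
x(p,i,\alpha)&\Rightarrow x(p+1,j,\beta)&&\text{for all $i$ and all $j\le h(i)$;}\label{eq:L1}\\
x(p,i,\alpha)&\Rightarrow\textstyle\bigvee_{j\ge h(i)}x(p+1,j,\beta)&&\text{for all $i$.}\label{eq:L2}
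\end{align}

\begin{lemma}\label{lem:ladder}
Satisfiability of ladder formulas, parameterized by the width, is XNLP-hard.
\end{lemma}
\begin{proof}
We reduce from \textsc{Minimum Maximum Outdegree} (\cref{thm:mmo}). We may assume that $r$ is at most the total edge weight. Put $n=r+1$. For each edge, take the first bag that contains both endpoints, insert a copy of this bag directly after it, and associate the copy with the edge. Let $B_1,\dots,B_m$ be the resulting bags. If $B_p$ is associated with an edge, we call that edge $e_p=u_pv_p$. In this case $B_{p-1}=B_p$.

\proofsubparagraph{Variables} The cell $(p,i)$ has a variable $L(p,i,v)$ for each $v\in B_p$. If $e_p$ exists, it also has variables $M(p,i,u_p)$, $M(p,i,v_p)$ and $O(p,i)$. We number the variables of a cell independently of $i$, and fill up with unused variables.

\proofsubparagraph{Local clauses} We take the chain clauses for all $L(p,\cdot,v)$ and $M(p,\cdot,v)$, and the unit clauses $L(p,0,v)$ and $\neg L(p,n,v)$. If $e_p$ exists, we add $O(p,i)\Leftrightarrow O(p,i+1)$ for $i<n$, and for all $i$ the clauses
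\[
O(p,i)\wedge M(p,i,u_p)\Rightarrow L(p,i,u_p),\qquad
\neg O(p,i)\wedge M(p,i,v_p)\Rightarrow L(p,i,v_p).
\]

\proofsubparagraph{Links} For $v\in B_{p-1}\cap B_p$, we demand $L(p-1,i,v)\Rightarrow L(p,i,v)$ for all $i$. For both endpoints $v$ of $e_p$, we demand $L(p-1,i,v)\Rightarrow M(p,\min\{i+w(e_p),n\},v)$ for all $i$.

\smallskip
This is a ladder formula of width $2\ell+8$. Given an orientation, let $\lambda_p(v)$ be the total weight of the edges $e_q$ with $q\le p$ that leave $v$.

Suppose that some orientation has all outdegrees at most $r$. Make $L(p,i,v)$ true if and only if $i\le\lambda_p(v)$, and $M(p,i,v)$ true if and only if $i\le\lambda_{p-1}(v)+w(e_p)$. Make $O(p,i)$ true if and only if $e_p$ leaves $u_p$. This satisfies all clauses and links.

Conversely, take a satisfying assignment, and direct $e_p$ out of $u_p$ if and only if the variables $O(p,\cdot)$ are true. We show by induction on $p$ that, for $v\in B_p$, we have $\lambda_p(v)\le r$ and $L(p,\lambda_p(v),v)$ is true. In the first bag containing $v$, we have $\lambda_p(v)=0$ and a unit clause applies. In a later bag with $\lambda_p(v)=\lambda_{p-1}(v)$, the first kind of link applies. In the remaining case, $e_p$ leaves $v$. Let $j=\min\{\lambda_p(v),n\}$. The second kind of link makes $M(p,j,v)$ true, and then a local clause makes $L(p,j,v)$ true. Since $L(p,n,v)$ is false, $j=\lambda_p(v)\le r$. For the last bag containing $v$, this bounds the outdegree of $v$ by $r$.
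\end{proof}

The graphs that we build from ladder formulas have the following structure.

\begin{definition}[Staircase layout]
A \emph{staircase layout} of width $s$ of a graph $G$ consists of a set $Z$ of at most $s$ vertices, and distinct names $\pos{p,i,\alpha}\in\mathbb Z\times\mathbb Z\times[s]$ for the other vertices. We call $p$ the \emph{row}, $i$ the \emph{column} and $\alpha$ the \emph{type}. We require the following.
\begin{description}
\item[(S1)] Vertices of the same type have the same neighbors in $Z$.
\item[(S2)] Each edge of $G-Z$ either joins consecutive rows or is \emph{short}, meaning that its ends are in the same row and their columns differ by at most one.
\item[(S3)] If $\pos{p,i,\alpha}\sim\pos{p+1,j,\beta}$, then $\pos{p,i',\alpha}\sim\pos{p+1,j',\beta}$ for all $i'\ge i$ and $j'\le j$ for which these vertices exist.
\end{description}
\end{definition}

\begin{lemma}\label{lem:layout}
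From a staircase layout of width $s$, one can compute in logarithmic space a linear order and a strongly consistent partition with at most $5s$ classes.
\end{lemma}
\begin{proof}
Put $Z$ first, followed by the other vertices in the lexicographic order of their names. Each vertex of $Z$ forms its own class, and $\pos{p,i,\alpha}$ goes to the class $(p\bmod2,\,i\bmod2,\,\alpha)$. Let $u<v<w$ with $u\sim w$, and suppose that $v$ shares its class with $u$ or with $w$.

If $u\in Z$, then $v$ shares its class with $w$, and (S1) gives $u\sim v$. So assume that none of the three vertices is in $Z$. If $uw$ were short, then all three would lie in one row and within two consecutive columns, and hence in three different classes. So $u=\pos{p,i,\alpha}$ and $w=\pos{p+1,j,\beta}$, and $v$ lies in row $p$ or row $p+1$. If $v$ is in the class of $u$, then $v=\pos{p,i',\alpha}$ with $i'>i$, and (S3) gives $v\sim w$. If $v$ is in the class of $w$, then $v=\pos{p+1,j',\beta}$ with $j'<j$, and (S3) gives $u\sim v$.
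\end{proof}

\subsection{Coloring problems}

\begin{proof}[Proof of \cref{thm:col}]
Membership is \cref{lem:member}. For hardness of \HCol{}, we first replace $H$ by its core. We are then in one of the two settings of \cref{sec:gadgets}.

Take a ladder formula of width $\tau$. Let $\varphi$ be the conjunction of its local clauses. Let $\calA$ consist of the pairs $(x(p,i,\alpha),x(p+1,j,\beta))$ such that $j\le h(i)$ for some link $(p,\alpha,\beta,h)$. By~\eqref{eq:L1} and \cref{lem:gadget}, the ladder formula is satisfiable if and only if $G(\varphi,\calA)$ is a yes-instance.

We give a staircase layout of $G(\varphi,\calA)$, with the set $Z$ from \cref{sec:construction}. The gadget of a variable or clause of the cell $(p,i)$ is placed in row $p$ and column $i$. The type of a vertex records whether it belongs to a variable or to a clause, the number of this variable or clause within its cell, and the tuple over $V(H)$ that the vertex represents. As $H$ is fixed, there are $O(\tau)$ types.

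Adjacency to $Z$ depends only on the tuple, which gives (S1). The implication edges join consecutive rows, and all other edges outside $Z$ are short, which gives (S2). For a fixed $p$ and two fixed types, adjacency between column $i$ of row $p$ and column $j$ of row $p+1$ is a disjunction of conditions $j\le h(i)$ with $h$ nondecreasing. This gives (S3). The theorem now follows from \cref{lem:ladder,lem:layout}.
\end{proof}

\subsection{Vertex subset problems}

\begin{proof}[Proof of \cref{thm:subset}]
Membership follows from \cref{thm:known} and \cref{lem:member}. By \cref{lem:ladder,lem:layout}, it suffices to turn a ladder formula of width $\tau$ into an equivalent instance with a staircase layout of width $O(\tau)$. As before, vertices are placed in the cell of the variable or clause that they belong to. Their type records the number of that variable or clause within the cell, and their role in its gadget.

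\proofsubparagraph{Independent Set} For each variable $x$, take two adjacent vertices $x^T$ and $x^F$. For each local clause, take a clique with one vertex per literal. Join the vertex of a literal $x$ to $x^F$, and the vertex of a literal $\neg x$ to $x^T$. For each link $(p,\alpha,\beta,h)$, all $i$ and all $j\le h(i)$, join $x(p,i,\alpha)^T$ to $x(p+1,j,\beta)^F$. Call this graph $G$, and let $\calQ$ be its partition into variable edges and clause cliques.

An independent set of size $|\calQ|$ has one vertex in each part. It thus describes an assignment together with a true literal in each local clause, and the edges between rows enforce~\eqref{eq:L1}. Conversely, every satisfying assignment yields such a set. The layout has $Z=\emptyset$ and at most $5\tau$ types, and (S3) holds because each $h$ is nondecreasing.

\proofsubparagraph{Feedback Vertex Set and Odd Cycle Transversal} We extend $G$ by a device from~\cite{BGJJL22}. For each $Q\in\calQ$, add two vertices with neighborhood $Q$, and place them in the cell of $Q$. Add one vertex $z$ with neighborhood $V(G)$, and put $Z=\{z\}$. The resulting graph $G'$ has a staircase layout of width $9\tau$.

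An independent set of $G$ of size $|\calQ|$, together with all new vertices, induces a tree on $3|\calQ|+1$ vertices. Conversely, let $S$ induce a triangle-free subgraph of $G'$ with $|S|\ge3|\calQ|+1$. From a clique $Q$ and its two new vertices, $S$ contains at most three vertices, and it contains three only if $|S\cap Q|=1$. So $|S\cap Q|=1$ for all $Q\in\calQ$, and $z\in S$. Since $z\in S$, the set $S\cap V(G)$ is independent. Hence, with budget $|V(G')|-3|\calQ|-1$, both problems are equivalent to the ladder formula.

\proofsubparagraph{Dominating Set} For each variable $x$, take a triangle $x^T,x^F,x^*$. For each local clause, take a vertex adjacent to $x^T$ for its literals $x$, and to $x^F$ for its literals $\neg x$. For each link $(p,\alpha,\beta,h)$ and each $i$, take a vertex adjacent to $x(p,i,\alpha)^F$ and to all $x(p+1,j,\beta)^T$ with $j\ge h(i)$. The budget is the number of variables.

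Because of the vertices $x^*$, a dominating set within the budget has one vertex in each triangle and no other vertices. Let $x$ be true if and only if $x^T$ is chosen. Domination of the clause and link vertices then implies the local clauses and~\eqref{eq:L2}. Conversely, a satisfying assignment yields a dominating set with one vertex $x^T$ or $x^F$ per variable.

The vertex for a link $(p,\alpha,\beta,h)$ and an index $i$ belongs to the cell $(p,i)$. Its type is the number of the link among the links of row $p$. This time we place the cell $(p,i)$ in row $p$ and column $-i$, and take $Z=\emptyset$. Conditions (S1) and (S2) are clear. For (S3), suppose that $j\ge h(i)$, $-i'\ge-i$ and $-j'\le-j$. Then $j'\ge j\ge h(i)\ge h(i')$, as required.
\end{proof}

\section{Problems parameterized by logarithmic linear clique-width}\label{sec:log}

\begin{proof}[Proof of \cref{thm:log}]
A path decomposition of width $\ell$ can be converted in logarithmic space into a linear expression with $O(\ell+1)$ labels. To do so, label the vertices of the current bag by their rank in the bag, keep one label for forgotten vertices, and use a second block of labels to renumber between consecutive bags. So it suffices to show membership for logarithmic linear clique-width and hardness for logarithmic pathwidth.

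For membership, guess a color from the list of each vertex when it is created, and store for each label the set of colors that occur on it. At a join of two labels, check that every color on one label is adjacent in $H$ to every color on the other. With $\ell$ labels, this takes $O(\ell+\log n)$ space.

For hardness, we may again assume that we are in one of the settings of \cref{sec:gadgets}. We reduce from \textsc{$3$-Coloring} parameterized by logarithmic pathwidth (\cref{thm:known}). Given a graph $G$ with a path decomposition of width $\ell$, let $\varphi$ have a clause $x_{v,1}\vee x_{v,2}\vee x_{v,3}$ for each vertex $v$, and a clause $\neg x_{u,c}\vee\neg x_{v,c}$ for each edge $uv$ and each $c\in[3]$. By \cref{lem:gadget}, $G$ is $3$-colorable if and only if $G(\varphi,\emptyset)$ is a yes-instance.

In each bag, replace every vertex by its three variable gadgets, and add $Z$. For each clause, take the first bag that contains the gadgets of all its variables, insert a copy of this bag directly after it, and add the clause gadget to the copy. This is a path decomposition of $G(\varphi,\emptyset)$ of width at most $3(\ell+1)|V(H)|^2+|V(H)|+|V(H)|^8$. The new graph has at least $|V(G)|$ vertices, so its parameter is bounded by a linear function of the old one.
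\end{proof}

Together, \cref{thm:col,thm:subset,thm:log} prove \cref{thm:main}.

\section{Conclusion}
For each of five linear width parameters, \HCol{} and \LHCol{} are either in P or XNLP-complete, and the dividing line is the same as for NP-completeness. In particular, three colors suffice for linear mim-width. Ladder formulas may be a convenient starting point for other hardness proofs, since the usual reductions from satisfiability need only small changes to give bounded proper thinness.

Several questions remain. We have not settled the question from~\cite{BGJJL22} of whether \textsc{Feedback Vertex Set} parameterized by logarithmic pathwidth lies in XNLP. Our construction of monotone selectors uses the symmetry of the edge relation, and we do not know the right classification for directed targets. It would also be interesting to classify matrix partition problems and $(\sigma,\rho)$-domination problems parameterized by proper thinness.

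\begin{thebibliography}{99}
\bibitem{BBBKZ21} L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik and D.~Zhuk. Minimal Taylor algebras as a common framework for the three algebraic approaches to the CSP. In \emph{LICS}, 2021.
\bibitem{BBKO21} L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.
\bibitem{BK12} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1), 2012.
\bibitem{BV13} R.~Belmonte and M.~Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. \emph{Theoret. Comput. Sci.} 511, 2013.
\bibitem{Bod26} M.~Bodirsky. Graph homomorphisms and universal algebra. arXiv:2602.14243, 2026.
\bibitem{BCW22} H.~L. Bodlaender, G.~Cornelissen and M.~van der Wegen. Problems hard for treewidth but easy for stable gonality. In \emph{WG}, 2022.
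\bibitem{BGJJL22} H.~L. Bodlaender, C.~Groenland, H.~Jacob, L.~Jaffke and P.~T. Lima. XNLP-completeness for parameterized problems on graphs with a linear structure. In \emph{IPEC}, LIPIcs 249, 8:1--8:18, 2022. Full version: arXiv:2201.13119.
\bibitem{BGNS21} H.~L. Bodlaender, C.~Groenland, J.~Nederlof and C.~M.~F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. In \emph{FOCS}, 2021.
\bibitem{BdE19} F.~Bonomo and D.~de Estrada. On the thinness and proper thinness of a graph. \emph{Discrete Appl. Math.} 261, 2019.
\bibitem{BTV13} B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoret. Comput. Sci.} 511, 2013.
\bibitem{Bul05} A.~Bulatov. $H$-coloring dichotomy revisited. \emph{Theoret. Comput. Sci.} 349, 2005.
\bibitem{BJ01} A.~Bulatov and P.~Jeavons. Algebraic structures in combinatorial problems. Technical Report MATH-AL-4-2001, TU Dresden, 2001.
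\bibitem{EKLT12} L.~Egri, A.~Krokhin, B.~Larose and P.~Tesson. The complexity of the list homomorphism problem for graphs. \emph{Theory Comput. Syst.} 51, 2012.
\bibitem{EST15} M.~Elberfeld, C.~Stockhusen and T.~Tantau. On the space and circuit complexity of parameterized problems: classes and completeness. \emph{Algorithmica} 71, 2015.
\bibitem{FHH03} T.~Feder, P.~Hell and J.~Huang. Bi-arc graphs and the complexity of list homomorphisms. \emph{J. Graph Theory} 42, 2003.
\bibitem{FGR20} F.~V. Fomin, P.~A. Golovach and J.-F. Raymond. On the tractability of optimization problems on $H$-graphs. \emph{Algorithmica} 82, 2020.
\bibitem{HN90} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B} 48, 1990.
\bibitem{HR11} P.~Hell and A.~Rafiey. The dichotomy of list homomorphisms for digraphs. In \emph{SODA}, 2011.
\bibitem{JKT20} L.~Jaffke, O.~Kwon and J.~A. Telle. Mim-width II. The feedback vertex set problem. \emph{Algorithmica} 82, 2020.
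\bibitem{MORC07} C.~Mannino, G.~Oriolo, F.~Ricci and S.~Chandran. The stable set problem and the thinness of a graph. \emph{Oper. Res. Lett.} 35, 2007.
\bibitem{MO24} S.~Meyer and J.~Opr\v{s}al. A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy. arXiv:2409.12627, 2024.
\bibitem{OPR20} K.~Okrasa, M.~Piecyk and P.~Rz\k{a}\.zewski. Full complexity classification of the list homomorphism problem for bounded-treewidth graphs. In \emph{ESA}, 2020.
\bibitem{OR21} K.~Okrasa and P.~Rz\k{a}\.zewski. Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs. \emph{SIAM J. Comput.} 50, 2021.
\bibitem{PW18} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory} 9(4), 2018.
\bibitem{Rz26} P.~Rz\k{a}\.zewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835, 2026.
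\end{thebibliography}

\end{document}
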